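\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{{\cal Z}}

\begin{document}
\title{\Large\bf A Finite Size Circle Theorem for the Ising Model on
Connected and General $\phi^d$ Feynman Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Yang-Lee zeros of the Ising model summed over $\phi^3$
Feynman diagrams (thin random graphs) lie on the unit circle for every
number of vertices and every temperature. The theorem holds for the sum
over all diagrams, where the coordination numbers and fields may vary from
vertex to vertex. It also holds for the sum over connected $\phi^d$
diagrams, for every $d\ge3$. For $\phi^d$ diagrams with $n$ vertices we
divide the circle, minus the Yang-Lee gap, into $n$ explicit arcs and show
that each arc contains exactly one zero. The main tool is a lower bound on a
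steepest descent integral which holds without any large $n$ approximation.
We also show that arbitrary positive combinations of Ising partition
functions do not obey a circle theorem, and that the three-state Potts model
on $\phi^3$ diagrams has zeros inside the unit circle in a window of
temperatures.

\medskip\noindent{\it PACS-No.}: 05.50.+q; 05.70.Fh; 75.10.Hk
\end{abstract}

\section{Introduction}

On any fixed graph, the zeros of the ferromagnetic Ising partition function
in the fugacity $u=e^{2H}$ satisfy $|u|=1$ \cite{lee}. When the graph is
itself summed over, this theorem gives no information, because a sum of
polynomials with zeros on a circle may have zeros elsewhere. Nevertheless,
the zeros were found numerically to stay on the unit circle for sums over
planar diagrams \cite{staudacher,ambjorn}, over toroidal diagrams and over
ordinary, or thin, Feynman diagrams \cite{aad}.

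For thin graphs the known analytic results concern the thermodynamic limit.
Johnston \cite{johnston} found that the Yang-Lee edge lies on the circle and
conjectured that all the zeros do. De Albuquerque and Dalmazi \cite{ad}
applied the destructive interference conditions of \cite{biskup} to $\phi^3$
diagrams. They obtained the unit circle as the limiting locus, at
temperatures where the low temperature expansions converge. They observed
the same behavior numerically for connected diagrams, and left the case of
finitely many vertices as an open problem. More recently Wiesmann
\cite{wiesmann} proved, under nondegeneracy assumptions, that the zeros of a
wide class of such sums accumulate on anti-Stokes curves, and the free energy
in a real field was studied in the same framework in \cite{brw}. The only
finite size circle theorem for thin graphs that we know of is for $\phi^2$
diagrams, which are unions of rings and lead to Legendre polynomials
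\cite{almeida}.

In this work we solve the finite size problem at all temperatures. Section 3
proves the circle theorem for the sum over all diagrams with any prescribed
coordination numbers. That argument does not survive taking the logarithm of
the generating function, so connected diagrams need another method. In
Section 4 we construct from the saddle point an explicit phase
$\Theta(\theta)$, which grows from $0$ to $\pi$ as $u=e^{i\theta}$ goes
around the circle. In Sections 5 and 6 we prove that for $\phi^d$ diagrams
with $n$ vertices, connected or not, the zeros are $e^{i\vartheta_j}$ with
real $\vartheta_j$ and
\begin{equation}\label{rule}
(j-1)\pi\;<\;n\,\Theta(\vartheta_j)\;<\;j\pi ,\qquad j=1,\dots,n .
\end{equation}
The interference conditions predict $n\Theta\approx(j-\frac12)\pi$ for large
$n$ at low temperature. The inequalities (\ref{rule}) hold for every $n$,
every $d\ge3$ and every $0<T<\infty$, including the critical point and the
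neighborhood of the edge.

We also settle two other points raised in \cite{ad}. The conjecture, first
made in \cite{aad}, that every positive combination of Ising partition
functions obeys the circle theorem is false (Section 3). And the zeros of the
$q=3$ Potts model, which the expansions of \cite{ad} place outside the unit
circle, do not remain there at all temperatures (Section 7).

\section{The Partition Function on Thin Graphs}

Let $G$ be a graph with $n$ vertices, where loops and multiple bonds are
allowed. With $\sigma_i\in\{1,2\}$ and $c=e^{-\beta}\in[0,1]$, the Ising
partition function is, up to a constant factor,
\begin{equation}
\Z(G)=\sum_{\{\sigma_i\}}\ \prod_{\langle i,j\rangle}
c^{\,1-\delta_{\sigma_i,\sigma_j}}\ \prod_{i=1}^n u_i^{\,\delta_{1,\sigma_i}} .
\end{equation}
Give the vertex $i$ a set of $d_i\ge1$ labelled legs, with $\sum_i d_i=2m$.
A Feynman diagram is a pairing of these legs. We denote by $\Z_n$ the sum of
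$\Z(G)$ over all pairings. By Wick's theorem \cite{bachas},
\begin{equation}\label{wick}
\Z_n=\Bigl\langle\prod_{i=1}^n\bigl(X^{d_i}+u_iY^{d_i}\bigr)\Bigr\rangle ,
\end{equation}
where $X,Y$ are centered Gaussian variables with
$\langle X^2\rangle=\langle Y^2\rangle=1$ and $\langle XY\rangle=c$. For
$d_i=3$ and $u_i=u$ this is the partition function of \cite{ad}, up to a
factor independent of $u$.

When all $d_i=d$ and all $u_i=u$ we also consider
\begin{equation}
\Z_{n,\lambda}=\sum_{\rm pairings}\lambda^{k(G)-1}\,\Z(G),
\end{equation}
where $k(G)$ is the number of connected components. Thus $\Z_{n,1}=\Z_n$, and
$\Z_{n,0}$ is the sum over connected diagrams. The exponential formula gives
the identity of formal series
\begin{equation}\label{expf}
\sum_{n\ge1}\Z_{n,\lambda}\frac{g^n}{n!}
=\sum_{l\ge1}\frac{(\lambda-1)\cdots(\lambda-l+1)}{l!}
\Bigl(\sum_{k\ge1}\Z_k\frac{g^k}{k!}\Bigr)^{l},
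\end{equation}
with $\Z_k=0$ when $dk$ is odd. For $0\le\lambda\le2$ the $l$-th coefficient
on the right has modulus at most $1/l$.

For $c<1$ write $c=\cos2\alpha$ with $0<\alpha\le\pi/4$. Let $\omega$ be a
complex Gaussian variable with
$\langle\omega^a\bar\omega^b\rangle=a!\,\delta_{ab}$. We may take
$X=(e^{-i\alpha}\omega+e^{i\alpha}\bar\omega)/\sqrt2$ and
$Y=(e^{i\alpha}\omega+e^{-i\alpha}\bar\omega)/\sqrt2$. This is the Gaussian
form of the passage from subgraphs to orientations used in \cite{bc}. Only the
term $\omega^m\bar\omega^m$ contributes to (\ref{wick}), so
\begin{equation}\label{middle}
\Z_n=2^m\,m!\;[x^m]\prod_{i=1}^n\bigl(\xi(x)^{d_i}+u_i\,\eta(x)^{d_i}\bigr).
\end{equation}
Here $[x^m]$ extracts a coefficient and
\begin{equation}
\xi(x)=\tfrac12(e^{-i\alpha}x+e^{i\alpha}),\qquad
\eta(x)=\tfrac12(e^{i\alpha}x+e^{-i\alpha}).
\end{equation}
These linear functions satisfy
\begin{equation}\label{xieta}
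|\xi|^2-|\eta|^2=\sin2\alpha\,\im x,\qquad
\xi^2-2c\,\xi\eta+\eta^2=(1-c^2)\,x .
\end{equation}

\section{Ising Model on All Diagrams}

Suppose that $c<1$ and $|u_i|<1$ for all $i$. If $\im x\ge0$, then $\xi\ne0$
and $|\eta|\le|\xi|$ by (\ref{xieta}), so no factor in (\ref{middle})
vanishes. Each factor also has degree exactly $d_i$. The product is therefore
a polynomial of degree $2m$ with all its zeros in $\im x<0$.

By the Gauss--Lucas theorem, the zeros of its $m$-th derivative lie in the
same half plane. In particular this derivative does not vanish at $x=0$,
which means that $\Z_n\ne0$. (This step is a special case of Grace's theorem,
whose role in Lee-Yang theory on fixed graphs is described in \cite{bb}.)
Reversing all spins gives the same conclusion when all $|u_i|>1$. For $c=1$
we have $\Z_n\propto\prod_i(1+u_i)$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it For any coordination numbers with even
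sum and any $0\le c\le1$, $\Z_n$ does not vanish if all $|u_i|<1$ or if all
$|u_i|>1$. In a uniform field, all its zeros lie on the unit circle.}
\medskip

Positivity of the weights would not be enough, even for connected cubic
graphs. Let $G_1$ be a cubic graph with $n$ vertices consisting of a tree with
a loop attached to each of its $n/2+1$ leaves. Let $G_2$ be a connected cubic
graph with $n$ vertices and no loops. By \cite{lee}, the function
\[
\log\frac{\Z(G_1)}{\Z(G_2)}=\Bigl(\frac n2+1\Bigr)(c-c^3)\,u+{\cal O}(u^2)
\]
is analytic in $|u|<1$. If its imaginary part stayed in $(-\pi,\pi)$, the
Schwarz lemma would bound its derivative at the origin by $4$. This bound
fails for $n=20$, $c=1/\sqrt3$, and for every $0<c<1$ once $n$ is large. The
ratio $\Z(G_1)/\Z(G_2)$ is then negative at some point of the open disc, and
a positive combination of $\Z(G_1)$ and $\Z(G_2)$ vanishes there.

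\section{The Saddle Point}

In Sections 4--6 we take $d_i=d\ge3$, $u_i=u$ and $0<c<1$. For
$u=e^{i\theta}$ with $0\le\theta\le2\pi$, define
\begin{equation}
V(x)=e^{-i\theta/2}\xi^d+e^{i\theta/2}\eta^d,\qquad v(x)=x^{-d/2}\,V(x),
\end{equation}
with the principal branch of the power. The polynomial $V$ is real. With
$m=dn/2$, equation (\ref{middle}) becomes
\begin{equation}\label{Mn}
\Z_n=2^m\,m!\;e^{in\theta/2}M_n,\qquad
M_n=\frac1{2\pi i}\oint v(x)^n\,\frac{dx}x\ \in\mathbb R .
\end{equation}
The variable $z=\eta/\xi$ maps the upper half plane onto the unit disc, and
the positive axis onto the arc $|\arg z|<2\alpha$. The zeros of $V$ are given
by $uz^d=-1$, so they are $d$ distinct points of $\mathbb R\cup\{\infty\}$.
By (\ref{xieta}),
\begin{equation}\label{vz}
e^{i\theta/2}\,v=(1+uz^d)\left(\frac{1-c^2}{1-2cz+z^2}\right)^{d/2},
\end{equation}
where the last factor equals $1$ at $z=c$. The right hand side is stationary
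in $z$ when
\begin{equation}\label{bethe}
z=B(z):=\frac{c+uz^{d-1}}{1+cuz^{d-1}} .
\end{equation}
This is the recursion of the Bethe lattice. Its fixed points and the gap
found below are known from trees and graphs of bounded degree
\cite{chio,pr}. We derive the facts that we need.

For $|u|<1$, $B$ maps the closed disc into the open disc. By Rouch\'e's
theorem it has exactly one fixed point $z(u)$ there, which is analytic in
$u$. The limit values of $z(u)$ at a point of $|u|=1$ form a connected set of
roots of (\ref{bethe}), hence a single point. So $z(u)$ extends continuously
to $|u|\le1$. The Schwarz--Pick lemma and continuity give $|B'(z(u))|\le1$.

At a fixed point $z=e^{i\gamma}$ on the circle one finds
\begin{equation}\label{bdry}
B'(z)=\frac{(d-1)|1-cz|^2}{1-c^2},\qquad
\theta\equiv2\arctan\frac{c\sin\gamma}{1-c\cos\gamma}-(d-2)\gamma
\pmod{2\pi}.
\end{equation}
Hence $B'\le1$ is equivalent to
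\begin{equation}\label{gam}
\cos\gamma\;\ge\;\frac{d-2+dc^2}{2c(d-1)} .
\end{equation}
The right hand side exceeds $c$, so (\ref{gam}) implies $|\gamma|<2\alpha$.
There are two cases, separated by $c_{cr}=(d-2)/d$.

If $c<c_{cr}$, (\ref{gam}) has no solution and $|z(u)|<1$ for all $|u|\le1$.
We then set $\theta_e=0$.

If $c\ge c_{cr}$, (\ref{gam}) defines an interval $|\gamma|\le\gamma_e$. On
it, the expression for $\theta$ in (\ref{bdry}) has derivative
$(d-1)(1/B'-1)\ge0$, and it covers an interval $[-\theta_e,\theta_e]$ with
$0\le\theta_e<\pi$. Outside this gap $|z(u)|<1$. On the gap $|z(u)|=1$.
Indeed, if $B$ had an interior fixed point it would be conjugate to a Blaschke
product of degree $d-1\ge2$ vanishing at $0$. The derivative of such a product
has modulus greater than $1$ on the circle, which excludes a boundary fixed
point with $B'\le1$.

In both cases $z(u)\ne e^{\pm2i\alpha}$, so the corresponding saddle point
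$x_*$ is finite and nonzero. Equation (\ref{bethe}) gives
$1+uz^d=(1-2cz+z^2)/(1-cz)$. Therefore the value of (\ref{vz}) at $z=z(u)$ is
\begin{equation}
F(u)=\frac{(1-c^2)^{d/2}}{(1-cz)(1-2cz+z^2)^{d/2-1}} ,
\end{equation}
which is continuous and nonzero on $|u|\le1$. For $d=3$, the low temperature
action $\tilde S_{LT-}$ of \cite{ad} is $(1-c^2)^3/(6F^2)$. On the circle we
have $v_*:=v(x_*)=|F|\,e^{-i\Theta}$, where
\begin{equation}\label{Theta}
\Theta(\theta)=\frac\theta2+\arg(1-cz)+\Bigl(\frac d2-1\Bigr)\arg(1-2cz+z^2),
\qquad z=z(e^{i\theta}),
\end{equation}
with principal arguments.

The function $\Theta$ is continuous. Since $z(1)$ is real, $\Theta(0)=0$ and
$\Theta(2\pi)=\pi$. On the gap $x_*>0$ and $v_*$ is real, so $\Theta$ does not
change there. For $\theta_e<\theta<2\pi-\theta_e$ the fixed point is interior
and $|B'|<1$, so $z$ is smooth in $\theta$. Stationarity of (\ref{vz}) then
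gives
\begin{equation}\label{dens}
\Theta'(\theta)=\frac12-\re\frac{uz^d}{1+uz^d}
=\frac{1-|z|^{2d}}{2\,|1+uz^d|^2}>0 .
\end{equation}
Consequently there are unique angles
\begin{equation}\label{thetaj}
\theta_e=\theta_0<\theta_1<\dots<\theta_n=2\pi-\theta_e,\qquad
\Theta(\theta_j)=\frac{j\pi}n .
\end{equation}
At these angles $v_*^n=(-1)^j|F|^n$.

\section{Bounds at Finite Size}

Put $\mu_k=M_k/|F|^k$ and $p_m=4^{-m}\binom{2m}m$. All indices $k,n$ below are
such that $dk$ and $dn$ are even. We shall prove that for
$\theta_e\le\theta\le2\pi-\theta_e$,
\begin{equation}\label{upper}
|\mu_k|\le1,\qquad
|\mu_k\,\mu_{n-k}|\le\tfrac12\,(1+|\mu_n|)\quad(0<k<n),
\end{equation}
and that
\begin{equation}\label{lower}
(-1)^j\mu_n(\theta_j)\ \ge\ p_m,\qquad j=0,\dots,n .
\end{equation}
There are $2^mm!\,p_m$ diagrams. So (\ref{lower}) says that at $\theta_j$ the
average of $\Z(G)$ has the phase of its Bethe approximation $F^n$, and at
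least its modulus. It resembles the capacity bounds of Gurvits \cite{gurvits},
but here the saddle point is complex and the integrand oscillates.

We first assume that $\theta$ is generic, meaning that
$\theta_e<\theta<2\pi-\theta_e$, that $v_*^2$ is not real, and that $V$ has no
zero at $0$ or $\infty$. This excludes finitely many points of
$[\theta_e,2\pi-\theta_e]$, which we recover at the end.

Rescaling $x$ by a positive factor changes neither $M_n$ nor $v_*$, so we may
assume $x_*=e^{i\varphi_*}$ with $0<\varphi_*<\pi$. Let $r_1,\dots,r_d$ be the
zeros of $V$, and put $w_a=|x_*-r_a|^{-2}$. The saddle point equation reads
$\sum_a(x_*+r_a)/(x_*-r_a)=0$. Its real and imaginary parts, together with
$\sum_aw_a|x_*-r_a|^2=d$, give
\begin{equation}\label{frame}
\sum_aw_ar_a=0,\qquad \sum_aw_a=\sum_aw_ar_a^2=\frac d2 .
\end{equation}

We begin with the upper bounds. For $|x|=1$, (\ref{frame}) gives
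$\sum_aw_a|x-r_a|^2=d$. By the inequality of arithmetic and geometric means,
$|v(x)|\le|v_*|$ on this circle. Now $\mu_k$ is the mean over the circle of
$f^k$, where $f=v/|F|$, so $|\mu_k|\le1$. Next, $\mu_n-2\mu_k\mu_{n-k}$ is the
mean of $f^{n-k}(f^k-2\mu_k)$, and $|f^k-2\mu_k|^2$ has the same mean as
$|f|^{2k}$. The Cauchy--Schwarz inequality gives
$|\mu_n-2\mu_k\mu_{n-k}|\le1$, as in the usual proof of Buzano's inequality
\cite{buzano}. This proves (\ref{upper}).

For the lower bound, write $x=e^\zeta$ with $\zeta=s+i\varphi$ and
$0<\varphi<\pi$, and let $h(\zeta)=\log v$. Then
\begin{equation}\label{hprime}
h'(\zeta)=\sum_a\frac x{x-r_a}-\frac d2=2(\cosh\zeta-\cos\varphi_*)\,W(x),
\qquad W(x)=\sum_a\frac{w_ar_a^2}{x-r_a}.
\end{equation}
To check the second equality, note that both sides are rational in $x$ and
have residue $r_a$ at $r_a$. By (\ref{frame}), both are regular at $0$ and
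tend to $d/2$ at infinity.

In the scalar product with weights $w_a$, the vectors $(1)_a$ and $(r_a)_a$
are orthogonal and have squared norm $d/2$. The vector $(r_a/(x-r_a))_a$ has
scalar products $W/x$ and $W$ with them, and its squared norm is
$-\im W/\im x>0$. Bessel's inequality therefore gives
\begin{equation}\label{bessel}
\im\frac1W\ \ge\ \frac2d\,\bigl(1+|x|^{-2}\bigr)\im x
=\frac4d\,\cosh s\,\sin\varphi .
\end{equation}

Since $W\ne0$, the only critical point of $h$ in the strip is $i\varphi_*$.
There $h''=2i\sin\varphi_*\,W(x_*)$ has positive real part. The two steepest
descent paths $\zeta_\pm(\tau)=s_\pm+i\varphi_\pm$, defined by
\begin{equation}\label{paths}
v=v_*\,e^{-d\tau/2},\qquad\tau\ge0,
\end{equation}
thus leave the saddle with $\varphi_-<\varphi_*<\varphi_+$. They exist for all
$\tau$. Indeed, $s$ stays bounded because $|v|\to\infty$ as $x\to0,\infty$,
and the paths cannot reach the real $x$ axis at finite $\tau$ because $v^2$ is
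real there. As $\tau\to\infty$, each path tends to a zero of $V$.

To control the paths we introduce
\[
L(\varphi)=\sin\varphi_*+(\varphi-\varphi_*)\cos\varphi_*,\qquad
D(\varphi)=L(\varphi)-\sin\varphi ,
\]
and, along either path,
\[
E(\tau)=L(\varphi)-\cosh s\,\sin\varphi
={\rm const}-\im(\sinh\zeta-\zeta\cos\varphi_*) .
\]
We have $E(0)=0$ and $E\le D(\varphi)$. Denoting $d/d\tau$ by a dot, we obtain
from (\ref{hprime})--(\ref{paths})
\begin{equation}\label{Edot}
\dot E=\frac d4\,\im\frac1W\ \ge\ \cosh s\,\sin\varphi=L(\varphi)-E .
\end{equation}
In particular $\dot E>0$, so $D(\varphi)>0$ for $\tau>0$. Since
$D(\varphi_*)=0$, neither path returns to the line $\varphi=\varphi_*$. Hence
$\zeta_-$ ends at a positive zero of $V$ and $\zeta_+$ ends at a negative one.
In the $x$ plane, the two paths and their complex conjugates form a contour
which winds once around the origin. Using it in (\ref{Mn}) and integrating by
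parts, we get the exact formula
\begin{equation}\label{J}
M_n=\re\,(v_*^n\,J_n),\qquad
J_n=\frac1{\pi i}\int_0^\infty me^{-m\tau}\,(\zeta_+-\zeta_-)\,d\tau .
\end{equation}

We now bound $\re J_n$ from below. Define
\[
\Lambda(\psi)=\int_{\varphi_*}^\psi\frac{D'(t)}{\sin t}\,dt
=\int_{\varphi_*}^\psi\frac{\cos\varphi_*-\cos t}{\sin t}\,dt ,
\]
and consider the path $\zeta_-$. Both $D$ and $\Lambda$ decrease strictly on
$(0,\varphi_*]$. Since $0\le E\le D(\varphi_-)$, there is a unique
$\chi(\tau)\in[\varphi_-,\varphi_*]$ with $D(\chi)=E$. It is continuous,
smooth for $\tau>0$, and $\chi(0)=\varphi_*$. By (\ref{Edot}),
\begin{equation}\label{Ldot}
\frac{d}{d\tau}\Lambda(\chi)=\frac{\dot E}{\sin\chi}\ \ge\
1-\frac{(\chi-\varphi_-)\cos\varphi_*}{\sin\chi}.
\end{equation}
Let
\[
K(\tau)=\int_0^\chi e^{m(\Lambda(\chi)-\Lambda(\psi))}\,d\psi ,
\qquad 0<K\le\chi .
\]
Then $K\cos\varphi_*\le\sin\chi$. This is obvious if $\cos\varphi_*\le0$, and
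otherwise it follows from $\chi\cos\varphi_*\le\chi\cos\chi\le\sin\chi$. So
(\ref{Ldot}) gives $\dot K\ge\dot\chi+mK-m(\chi-\varphi_-)$, that is,
\[
\frac d{d\tau}\bigl[e^{-m\tau}(K-\chi)\bigr]\ \ge\ me^{-m\tau}\varphi_- .
\]
Integrating over $\tau$, we find
\[
\int_0^\infty me^{-m\tau}(\varphi_*-\varphi_-)\,d\tau\ \ge\ K(0)
=\int_0^{\varphi_*}e^{-m\Lambda(\psi)}\,d\psi .
\]
The inequalities used here are invariant under
$(\varphi,\varphi_*)\to(\pi-\varphi,\pi-\varphi_*)$. The same argument thus
applies to $\varphi_+-\varphi_*$ and gives the integral from $\varphi_*$ to
$\pi$. Adding the two bounds,
\begin{equation}\label{ReJ}
\re J_n\ \ge\ \frac1\pi\int_0^\pi e^{-m\Lambda(\psi)}\,d\psi .
\end{equation}

With $y=\sin^2(\psi/2)$ and $y_*=\sin^2(\varphi_*/2)$ we have
$e^{-\Lambda}=(y/y_*)^{y_*}\bigl((1-y)/(1-y_*)\bigr)^{1-y_*}$. The right hand
side of (\ref{ReJ}) is therefore a beta integral, equal to
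\[
\frac{m^m}{\pi\,m!}\ \frac{\Gamma(b+\frac12)}{b^{\,b}}\
\frac{\Gamma(m-b+\frac12)}{(m-b)^{m-b}},\qquad b=my_* .
\]
The second derivative of $\log[\Gamma(b+\frac12)b^{-b}]$ is
$\sum_{k\ge0}(b+k+\frac12)^{-2}-\int_b^\infty t^{-2}dt$, which is negative by
convexity of $t^{-2}$. So the expression is smallest at $b=0$ and $b=m$, where
it equals $p_m$. Hence $\re J_n\ge p_m$ for all generic $\theta$.

It remains to pass to an arbitrary $\bar\theta\in[\theta_e,2\pi-\theta_e]$.
The bounds (\ref{upper}) extend by continuity. For (\ref{lower}) we return to
the unscaled variable $x$. At $\bar\theta$, $V$ has at most a simple zero at
$0$ and at $\infty$, and $d/2>1$, so $|v|\to\infty$ at both points. Choose
$\rho_1<|x_*|<\rho_2$ such that $|v|>|F|$ on the circles $|x|=\rho_1$ and
$|x|=\rho_2$. These inequalities persist for $\theta$ near $\bar\theta$, and
they confine the paths (\ref{paths}) to the annulus between the circles. So
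$J_n$ stays bounded as $\theta\to\bar\theta$ through generic values. For
$\bar\theta=\theta_j$ we have $v_*^n\to(-1)^j|F|^n$, and (\ref{J}) gives
(\ref{lower}).

\section{Ising Model on Connected Diagrams}

We now show that the terms with $l\ge2$ in (\ref{expf}) cannot change the
signs in (\ref{lower}). Let $a_k=(dk/2)!/k!$ for even $dk$, and $a_k=0$
otherwise. From (\ref{expf}) and (\ref{Mn}),
\begin{equation}\label{ZR}
e^{-in\theta/2}\,\Z_{n,\lambda}=2^m\,m!\,|F|^n\,(\mu_n+R_n),
\end{equation}
where $R_n$ is real. For $0\le\lambda\le2$ it satisfies
\[
|R_n|\le\frac1{a_n}\sum_{l\ge2}\frac1l
\sum_{\substack{k_1+\dots+k_l=n\\ k_i\ge1}}\ \prod_{i=1}^l a_{k_i}|\mu_{k_i}| .
\]
Put
\[
t_n=\frac1{a_n}\sum_{k=1}^{n-1}a_k\,a_{n-k},
\]
and suppose that $t_n\le\epsilon<1$ for all $n$. By induction on $l$, the sum
of $\prod_ia_{k_i}$ over compositions of $n$ into $l$ parts is at most
$\epsilon^{l-2}t_na_n$. We use the second bound in (\ref{upper}) for $l=2$ and
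the first one for $l\ge3$. This gives
\[
|R_n|\le\frac{t_n}4\,(1+|\mu_n|)
+t_n\Bigl(\frac\epsilon3+\frac{\epsilon^2}{4(1-\epsilon)}\Bigr).
\]
By (\ref{lower}), we therefore have $|R_n|<|\mu_n|$ at every $\theta_j$,
provided that
\begin{equation}\label{crit}
\kappa(\epsilon)\,t_n<p_m,\qquad
\kappa(\epsilon)=\frac1{1-\epsilon/4}
\Bigl(\frac14+\frac\epsilon3+\frac{\epsilon^2}{4(1-\epsilon)}\Bigr).
\end{equation}
This condition involves neither the temperature nor the field. We verify it
with $\epsilon=5/14$, $\kappa<0.46$ for odd $d$, and with $\epsilon=2/5$,
$\kappa=1/2$ for even $d$.

For the smallest allowed $n$ we have $t_n=0$. The next cases follow from
$a_2,a_4,\dots,a_{10}=3,\,30,\,504,\,11880,\,360360$ for $d=3$, and from
$a_1,\dots,a_5=2,\,12,\,120,\,1680,\,30240$ for $d=4$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cccc}
 &\multicolumn{4}{c|}{d=3}&\multicolumn{4}{c}{d=4}\\
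n&4&6&8&10&2&3&4&5\\ \hline
t_n&\frac3{10}&\frac5{14}&\frac{109}{330}&\frac{282}{1001}
&\frac13&\frac25&\frac{13}{35}&\frac{20}{63}\\
\kappa t_n\le&0.138&0.165&0.152&0.130&0.167&0.200&0.186&0.159\\
p_m\ge&0.225&0.185&0.161&0.144&0.273&0.225&0.196&0.176
\end{array}
\]
For larger $n$ we use the fact that $\sqrt m\,p_m$ increases with $m$, which
follows from $p_{m+1}/p_m=(2m+1)/(2m+2)$.

For $d=3$ and even $n\ge4$,
\[
\frac{a_n}{a_{n-2}}=\frac{27(n-1)}8-\frac3{8(n-1)}\ \ge\ \frac{10(n-1)}3 .
\]
This ratio increases, so $a_ka_{n-k}\le a_4a_{n-4}$ for $4\le k\le n-4$. For
$n\ge12$ we obtain
\[
t_n\le\frac{6a_{n-2}+30(n/2-3)\,a_{n-4}}{a_n}<\frac{3.15}{n-1}<\frac5{14} .
\]
Hence $\kappa t_n<1.449/(n-1)$. At $n=12$ this is less than $0.1318$, while
$p_{18}=9075135300/2^{36}>0.1320$. Since $\sqrt n/(n-1)$ decreases,
(\ref{crit}) holds for all $n\ge12$.

For $d=4$ we have $a_n/a_{n-1}=4n-2$. In the same way, for $n\ge6$,
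\[
t_n\le\frac{4a_{n-1}+12(n-3)\,a_{n-2}}{a_n}<\frac7{4n-2}<\frac25 .
\]
At $n=6$ this gives $\kappa t_n<7/44<0.160$, while $p_{12}>0.161$. Since
$\sqrt n/(4n-2)$ decreases, (\ref{crit}) holds for all $n\ge6$.

Finally, we pass from $d$ to $d+2$ at fixed $n$. We have
$a_ka_{n-k}/a_n=\binom nk\big/\binom{dn/2}{dk/2}$, and for $0<k<n$
\[
\binom{dn/2+n}{dk/2+k}\ \ge\ \binom{dn/2}{dk/2}\binom nk\ \ge\
2\binom{dn/2}{dk/2}.
\]
So $t_n$ is at least halved, whereas $p_m$ is multiplied by at least
$\sqrt{d/(d+2)}>1/2$. This proves (\ref{crit}) for all $d\ge3$.

The real function (\ref{ZR}) therefore has the sign $(-1)^j$ at $\theta_j$,
and it vanishes in each of the $n$ intervals $(\theta_{j-1},\theta_j)$. Since
$\Z_{n,\lambda}$ has degree $n$ in $u$, these are all its zeros. This is our
main result.

\medskip\noindent{\bf Theorem 2.} {\it Let $d\ge3$ and $n\ge1$ with $dn$ even,
and let $0<c<1$ and $0\le\lambda\le2$. All zeros of $\Z_{n,\lambda}(u)$ are
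simple and lie on the unit circle. Exactly one lies in each arc
$\theta_{j-1}<\arg u<\theta_j$, with $\theta_j$ defined by (\ref{Theta}) and
(\ref{thetaj}). In particular this holds for the sum over connected diagrams
($\lambda=0$) and for the sum over all diagrams ($\lambda=1$).}
\medskip

It follows that the number of zeros with $0<\arg u\le\theta$ differs from
$n\Theta(\theta)/\pi$ by less than one. The limiting density is $\Theta'/\pi$,
given by (\ref{dens}), and no zero enters the gap at any size. The leading
coefficient of $\Z_{n,\lambda}$ does not depend on $c$, so by continuity the
zeros also lie on the unit circle at $T=0$ and $T=\infty$.

\section{$q=3$ States Potts Model}

In this section we follow the conventions of \cite{ad}, so that
$c=(e^\beta+1)^{-1}$. The partition function on $\phi^3$ diagrams with an even
number $n$ of vertices is proportional to the integral of $P^ne^{-Q/2}$, where
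\[
P=uX_1^3+X_2^3+X_3^3,\qquad Q=\sum_iX_i^2-2c\sum_{i>j}X_iX_j .
\]
We take $0<c<1/4$. After the radial integration, the partition function is a
constant multiple of $I_n(u)$, the mean of $P^n$ with respect to a fixed
positive density on the ellipsoid $Q=1$. For real $u\ge0$, $I_n^{2/n}$ tends
to the maximum of $P^2$ on the ellipsoid. By Lagrange multipliers and
rescaling, this maximum is $1/P_0(u)$, where $P_0$ is the smallest value of
$P=Q$ among the nonzero real solutions of
\begin{gather*}
X_1-c(X_2+X_3)=uX_1^2,\\
X_2-c(X_1+X_3)=X_2^2,\qquad X_3-c(X_1+X_2)=X_3^2 .
\end{gather*}
As noted in \cite{ad}, either $X_2=X_3$ or
\begin{equation}\label{asym}
X_2+X_3=1+c,\quad X_2X_3=c(1+c+X_1),\quad uX_1^2-X_1+c(1+c)=0 .
\end{equation}

At $u=0$ the nonzero solution with $X_2=X_3$ has $P=2(1+c)^3(1-2c)^3$. The
solutions (\ref{asym}) are real, with $X_2\ne X_3$ and $P=(1+c)^3(1-3c)$. They
give the smaller value, because
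\[
2(1-2c)^3-(1-3c)=(1-c)(1-4c)^2>0 .
\]
By compactness, the maximum points for small $u>0$ are close to those for
$u=0$. For such $u$ we therefore have
\begin{gather*}
P_0=uX_1^3+(1+c)^3-3c(1+c)(1+c+X_1),\\
X_1=\frac{1-\sqrt{1-4c(1+c)u}}{2u}.
\end{gather*}
Differentiation gives $dP_0/du=-2X_1^3$. The Taylor series of $X_1$ has
positive coefficients and radius of convergence
\begin{equation}
u_0=\frac1{4c(1+c)} ,
\end{equation}
so the series of $P_0$ also has radius $u_0$.

Let $\rho>u_0$, and suppose that for infinitely many even $n$ the polynomial
$I_n$ has no zero in $|u|<\rho$. The functions $I_n^{2/n}$, taken positive at
$u=0$, are then analytic and uniformly bounded in this disc. By Montel's
theorem a subsequence converges to an analytic function, which equals $1/P_0$
for small $u>0$. By Hurwitz's theorem this limit has no zeros. Then the series
of $P_0$ converges in $|u|<\rho$, a contradiction.

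\medskip\noindent{\bf Theorem 3.} {\it Let $0<c<1/4$ and $\rho>u_0$. For all
sufficiently large even $n$, the $q=3$ Potts model summed over all $\phi^3$
diagrams has a zero with $|u|<\rho$. In particular, for large $n$ it has zeros
strictly inside the unit circle when $(\sqrt2-1)/2<c<1/4$, that is, when
$3<e^\beta<1+2\sqrt2$.}
\medskip

The numerical data of \cite{ad} were taken at $c=0$ and $c=0.2$, both below
this window.

\section{Conclusion}

The circle theorem holds for the Ising model on thin graphs at every size and
temperature. For the sum over all diagrams it holds with arbitrary
coordination numbers, because the partition function is the middle coefficient
of a polynomial with zeros in a half plane. For $\phi^d$ diagrams the bound
(\ref{lower}) fixes the sign of the partition function at $n+1$ explicit
points. The margin is large enough to survive the removal of the disconnected
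diagrams, and it confines each zero to its own arc. The counterexample of
Section 3 shows that the theorem depends on the Feynman weights and not only
on their positivity. For the $q=3$ Potts model the unit disc is not free of
zeros at all temperatures.

Our proofs use the reduction to a single contour integral. They do not cover
the matrix models of \cite{staudacher,ambjorn,aad} with $N>1$, nor connected
diagrams with mixed coordination numbers.

\end{document}
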